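# Exact discrete equations for linear and nonlinear photonic crystal waveguides

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider circuits made by removing or weakening rods in a two-dimensional photonic crystal. First, we prove that, throughout the lowest band gap, the wave equation is *exactly* equivalent to a discrete equation with one amplitude per defect. No small parameter is needed, the circuit may be infinite, and the defects may have a finite Kerr nonlinearity. An equation of the type proposed by Mingaleev and Kivshar is the first member of a sequence that converges geometrically to the exact one, with an explicit ratio that is the same for all circuits. Next, we show that the exact couplings of a straight waveguide are the moments of a positive measure, and that $r$ modified rows guide at most $r$ modes in each direction. Finally, we prove exponential convergence of the linear and nonlinear transmission coefficients of waveguide bends and branches.

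## 1. Introduction

A photonic band gap confines light to the defects of a crystal. Rows of defects act as waveguides, and nonlinear defects turn these waveguides into switches and diodes. Since the light is tied to a discrete set of sites, it is natural to describe such a circuit by a lattice equation with one complex amplitude per site.

Mingaleev and Kivshar [1,2], following the Green function approach of McGurn [3], proposed the equations

$$E_n=\sum_{|m-n|\le L}J_{nm}(\omega)\,\varepsilon_d(E_m)E_m. \tag{1}$$

Here $\varepsilon_d$ is the change of permittivity in a defect, and $J_{nm}$ is an integral of the Green function of the perfect crystal. With $L=7$, these equations reproduce the computed dispersion and bend reflection well. They also predict bistability and diode action [1], as well as Fano resonances at bends [4]. Their derivation, however, assumes that each defect has a single mode and that the field is constant across a rod. The resulting error is not estimated, and increasing $L$ does not remove it.

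Later work has taken two main directions. Wannier function expansions [5] and Dirichlet-to-Neumann maps [6] reach high accuracy by using many unknowns per cell. Rigorous reductions to few unknowns rely on a limit, such as deep potential wells [7] or high material contrast. The closest results we know are those of Ammari and co-workers [8–10]. They reduce straight and bent guides of high-contrast resonators to capacitance operators, and they prove exponential decay and local approximability of the couplings. These reductions are linear and asymptotic in the contrast.

In this paper we show that, for the class of crystals studied in Ref. [1], one amplitude per defect suffices *without taking any limit*. The key is an inequality for the Green function: once one suitable profile is projected out of each defect, the remaining interaction is nonnegative. The other degrees of freedom therefore cannot resonate, whatever the circuit, and they can be eliminated by a convergent iteration.

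Several of our tools are classical. They include Dirichlet–Neumann bracketing, the Birman–Schwinger method in a gap [11], and reduction by convexity [12]. The use of a convergent iteration to prove locality is known in numerical homogenization [13]. The splitting into even and odd fields in Sec. 3 is the idea behind Bartlett's bisection theorem for electric networks.

Section 2 derives the exact equations and their error bounds. Section 3 treats straight waveguides. Section 4 deals with transmission through bends, branches and embedded nonlinear defects, and Sec. 5 summarizes the results and their limits.

## 2. Exact discrete equations

### A. The model and its band gap

We take the lattice spacing as the unit of length and write $C_n=n+(-\frac12,\frac12)^2$, $n\in\mathbb Z^2$. The permittivity $\varepsilon_p$ of the perfect crystal is periodic and lies between two positive constants. In $C_0$ it is even in $x$ and $y$ and nonincreasing in $|x|$ and $|y|$. Circular or square dielectric rods in air are examples.

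We put $\lambda=(\omega/c)^2$. We assume that the first two bands are separated by a gap $(\lambda_-,\lambda_+)$, and that $\lambda$ lies in this gap. A field polarized along the rods obeys

$$-\Delta E=\lambda\left(\varepsilon_p-w+\chi|E|^2\right)E,\qquad 0\le w\le\theta\varepsilon_p,\quad \chi\ge0, \tag{2}$$

with a constant $\theta<1$. The function $w$ describes the defects and is otherwise arbitrary. The *circuit* $\Lambda\subset\mathbb Z^2$ is the set of cells in which $w\not\equiv0$.

In Ref. [1] the rods have permittivity $11.56$, and the gap is $0.303<\omega/2\pi c<0.444$. A removed rod has $w=10.56$, and a defect rod of permittivity $7$ has $w=4.56$.

Consider $-\Delta u=\lambda\varepsilon_pu$ in a single cell. Let $\lambda_D$ be its first Dirichlet eigenvalue and $\lambda_N$ its first nonzero Neumann eigenvalue. Let $\varphi>0$ be the Dirichlet ground state, with $\int\varepsilon_p\varphi^2=1$. Its translate to $C_n$, extended by zero, is $\varphi_n$.

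**Lemma.** *The gap edges are $\lambda_-=\lambda_D$ and $\lambda_+=\lambda_N$.*

*Proof.* The min–max principle gives $\lambda_-\le\lambda_D$ and $\lambda_N\le\lambda_+$. Since the gap is open, the first Bloch eigenvalue is simple. Its Bloch function therefore has a definite parity in $x$ on each line $k_x=0,\pi$, and by continuity this parity is constant along the line. The same holds for $y$.

Let $u$ be this function at $k=(\pi,\pi)$. By parity and antiperiodicity, $|u|$ vanishes on one vertical and one horizontal side of the square $(0,\frac12)^2$. Rearrange $|u|$ there in decreasing order, first in $x$ and then in $y$. Monotone rearrangement does not increase the Dirichlet integral, and by the Hardy–Littlewood inequality it does not decrease $\int\varepsilon_p|u|^2$ [14]. The result vanishes at $x=\frac12$ and at $y=\frac12$, so its even extension is a Dirichlet trial function. Hence $\lambda_D=\lambda_-$, and by simplicity $u$ is proportional to $\varphi$ in $C_0$.

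The first Bloch function is thus even in both variables at $(\pi,\pi)$, and it is constant at $(0,0)$. Consequently it is even in both variables at $(\pi,0)$ and $(0,\pi)$ as well.

Now take a Neumann eigenfunction for $\lambda_N$ with definite parities, and continue it by even reflections in the cell boundaries. This gives a Bloch function at one of these four points. It is either odd in some variable, or periodic and nonconstant. In both cases it belongs to a higher band, so $\lambda_N\ge\lambda_+$. ∎

### B. A bound on the Green function

Let $A=-\Delta-\lambda\varepsilon_p$, and let $G=A^{-1}$ be the Green operator of the perfect crystal. In $L^2(\mathbb R^2)$ we define

$$s=\sqrt{\lambda w},\qquad K=sGs,\qquad e_n=\frac{s\varphi_n}{\|s\varphi_n\|}\quad(n\in\Lambda).$$

The profiles $e_n$ are orthonormal and independent of $\lambda$. We write $U\psi=\sum_n\psi_ne_n$, $P=UU^*$ and $Q=1-P$.

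**Theorem 1.** *For every circuit and every frequency in the gap,*

$$-\alpha P\le K\le\beta,\qquad \alpha=\frac{\theta\lambda}{\lambda-\lambda_-},\qquad \beta=\frac{\theta\lambda}{\lambda_+-\lambda}. \tag{3}$$

*In particular, $T=QKQ$ satisfies $0\le T\le\beta$.*

*Proof.* Let $\mathcal E(u)=\int(|\nabla u|^2-\lambda\varepsilon_p|u|^2)$. Any $u\in H^1(\mathbb R^2)$ splits as $u_-+u_+$, where $u_-=\sum_{n\in\mathbb Z^2}c_n\varphi_n$ and the $c_n$ are chosen so that $\int_{C_n}\varepsilon_pu_+=0$ in every cell. By the Lemma,

$$\mathcal E(u_-)=-(\lambda-\lambda_-)\sum|c_n|^2,\qquad \mathcal E(u_+)\ge(\lambda_+-\lambda)\int\varepsilon_p|u_+|^2.$$

Take $u=Gf$. For every $v\in H^1$ we have $\langle f,Gf\rangle=2\,\mathrm{Re}\langle f,v\rangle-\mathcal E(v)+\mathcal E(u-v)$. Choosing $v=u_-$ and then $v=u_+$ gives

$$2\,\mathrm{Re}\langle f,u_-\rangle-\mathcal E(u_-)\le\langle f,Gf\rangle\le2\,\mathrm{Re}\langle f,u_+\rangle-\mathcal E(u_+).$$

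Completing the squares, we obtain

$$-\frac{\sum_n|\langle\varphi_n,f\rangle|^2}{\lambda-\lambda_-}\le\langle f,Gf\rangle\le\frac{1}{\lambda_+-\lambda}\int\frac{|f|^2}{\varepsilon_p}.$$

Now put $f=sp$, and use $s^2\le\theta\lambda\varepsilon_p$ and $\|s\varphi_n\|^2\le\theta\lambda$. ∎

Both constants are optimal. Indeed, let $\mathcal H=\varepsilon_p^{-1/2}(-\Delta)\varepsilon_p^{-1/2}$. For $w=\theta\varepsilon_p$ we have $K=\theta\lambda(\mathcal H-\lambda)^{-1}$, whose spectrum contains $-\alpha$ and $\beta$.

### C. Elimination of the higher multipoles

Fix an intensity $I$ and a number $0\le\sigma<1$ such that $3\chi I\le\sigma w$. For linear circuits one may take $\sigma=0$. For rods of permittivity $7+|E|^2$, any $I<1.52$ is allowed. This corresponds to a nonlinear change of permittivity of more than 20%.

Our unknown is the scaled polarization

$$p=(1-\chi|E|^2/w)\,sE,$$

with $p=0$ where $w=0$. For $|E|^2\le I$, the slope of $|p|$ as a function of $|sE|$ lies in $[1-\sigma,1]$. At larger intensities we continue this function along its tangent. Equation (2) is understood with this continuation, which does not affect solutions with $|E|^2\le I$ on the nonlinear rods.

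We can now invert the relation pointwise as $sE=h(p)$, with $h(p)=p$ wherever $\chi=0$. The value $h(p)$ is a real multiple of $p$. As a map of $\mathbb R^2$, $h$ is $C^1$, and its Jacobian is symmetric with eigenvalues in $[1,(1-\sigma)^{-1}]$.

Since $0$ is outside the spectrum of $A$, the Combes–Thomas estimate [15] gives $\kappa_0>0$ such that

$$\|1_{C_n}G1_{C_m}\|\le Ce^{-\kappa_0|n-m|}. \tag{4}$$

Thus $G$ also inverts $A$ on *bounded* fields, by which we mean fields whose $L^2$ norms over the cells are bounded. For these fields, Eq. (2) reads $AE+sp=0$ and is equivalent to

$$h(p)+Kp=0,\qquad E=-Gsp. \tag{5}$$

The discrete amplitudes are $\psi_n=\langle e_n,p\rangle$. Let $K_L$ be $K$ with the interactions between cells at distance $|n-m|>L$ deleted. Define

$$\beta_\sigma=\beta+\frac{\sigma}{1-\sigma},\qquad \tau=\frac2{2+\beta_\sigma},\qquad q=\frac{\beta_\sigma}{2+\beta_\sigma}<1.$$

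The *$(N,L)$ model* is the equation $F_{N,L}(\psi)=0$, where

$$p^{(0)}=U\psi,\qquad p^{(j+1)}=p^{(j)}-\tau Q\left[h(p^{(j)})+K_Lp^{(j)}\right], \tag{6}$$

$$F_{N,L}(\psi)=U^*\left[h(p^{(N)})+K_Lp^{(N)}\right].$$

It has finite range, and the only Green function it uses is that of the perfect crystal. For $N=0$ it reads

$$\langle e_n,h(\psi_ne_n)\rangle+\sum_{|m-n|\le L}\langle e_n,Ke_m\rangle\psi_m=0.$$

This becomes Eq. (1) if $\varphi$ is replaced by a constant on the rod and one of the two averages of $G$ is replaced by its central value.

To measure errors we use the norms $\|p\|_\rho^2=\sum\rho_n^2\|p\|^2_{L^2(C_n)}$, and the corresponding norms for sequences. A positive weight is *admissible* if $\rho_n\le e^{\eta|n-m|}\rho_m$ for all $n,m$.

**Theorem 2.** *For each bounded sequence $\psi$ there is a unique bounded $p=p(\psi)$ with $U^*p=\psi$ and $Q[h(p)+Kp]=0$. The bounded solutions of Eq. (2) correspond one to one, through $E=-Gs\,p(\psi)$, to the bounded solutions of*

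$$F(\psi)\equiv U^*\left[h(p(\psi))+Kp(\psi)\right]=0. \tag{7}$$

*Given $q<q_1<1$ and $0<\kappa<\kappa_0$, there are $\eta,C,L_0>0$, independent of the circuit, such that*

$$\|F_{N,L}(\psi)-F(\psi)\|\le C\left(q_1^N+e^{-\kappa L}\right)\|\psi\|\qquad(N\ge0,\ L\ge L_0). \tag{8}$$

*This holds in the supremum norm and in every admissible weighted norm. In these norms the maps $p$, $p^{(N)}$, $F$ and $F_{N,L}$ are uniformly Lipschitz.*

*Proof.* For small $\eta$, Eq. (4) and the Schur test give

$$\|\rho K\rho^{-1}-K\|\le C\eta,\qquad \|\rho(K-K_L)\rho^{-1}\|\le Ce^{-\kappa L}.$$

The step (6) preserves $U^*p$. If $U^*p=U^*p'$, it multiplies $p-p'$ by $Q[1-\tau(H+K_L)]Q$. Here $H$ is the Jacobian of $h$, averaged pointwise along the segment from $p'$ to $p$.

In the real inner product, $Q(H+K)Q$ is self-adjoint on the range of $Q$. By Theorem 1 its spectrum lies in $[1,1+\beta_\sigma]$, so

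$$\|Q[1-\tau(H+K)]Q\|\le q.$$

The weights commute with $Q$ and $H$. For small $\eta$ and $L_0\le L\le\infty$, the step is therefore a contraction with ratio $q_1$ in every admissible norm.

Its fixed point for $L=\infty$ is $p(\psi)$. The step depends on $\psi$ in a Lipschitz way, which gives the Lipschitz bounds, and $p(0)=0$. Moreover,

$$\|p^{(j+1)}-p(\psi)\|_\rho\le q_1\|p^{(j)}-p(\psi)\|_\rho+Ce^{-\kappa L}\|\psi\|_\rho,$$

which proves Eq. (8). For the supremum norm, use the weights $e^{-\eta|n-n_0|}$ with all centres $n_0$. They define the same space and hence the same fixed point. Finally, the $Q$ component of Eq. (5) defines $p(\psi)$, and its $P$ component is Eq. (7). ∎

### D. Linear circuits

For $\chi=0$, put $B=QKU$ and $W=U-(1+T)^{-1}B$. Then $p(\psi)=W\psi$ and $F(\psi)=M\psi$, with the real symmetric matrix

$$M=1+U^*KU-B^*(1+T)^{-1}B,\qquad |M_{nm}|\le Ce^{-\eta|n-m|}. \tag{9}$$

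The last term of $M$ is the contribution that a fixed-profile model omits.

The error bound is now fully explicit. With $L=\infty$, the $N$th model has the matrix

$$M^{(N)}=M+B^*\pi_N(T)(1+T)^{-1}B,\qquad \pi_N(t)=[1-\tau(1+t)]^N.$$

The Cauchy–Schwarz inequality for the nonnegative operator $K+\alpha P$ gives $|\langle v,B\psi\rangle|^2\le(\alpha+\beta)\langle v,Tv\rangle\|\psi\|^2$. Hence $BB^*\le(\alpha+\beta)T$, and $\|B^*f(T)B\|\le(\alpha+\beta)\max_{[0,\beta]}t|f(t)|$ for real continuous $f$. Therefore

$$\|M^{(N)}-M\|\le(\alpha+\beta)\,q^N. \tag{10}$$

Any polynomial $\pi_N$ of degree $N$ with $\pi_N(-1)=1$ defines a model of the same order in $G$. The scaled Chebyshev polynomial replaces $q^N$ in Eq. (10) by $2q_c^N$, where $q_c=(\sqrt{1+\beta}-1)/(\sqrt{1+\beta}+1)$.

As an example, take $\omega/2\pi c=0.351$, the frequency used for the nonlinear bend in Ref. [1]. The gap edges quoted above give $\alpha\approx3.6$, $\beta\approx1.5$, $q\approx0.43$ and $q_c\approx0.23$. These numbers apply to every linear circuit of removed or weakened rods in that crystal.

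Equation (9) also limits the number of localized modes. Since $Q(1+K)W=0$, we have

$$\partial_\lambda M=W^*(\partial_\lambda K)W,\qquad \partial_\lambda K=\sqrt{w/\varepsilon_p}\;\mathcal H(\mathcal H-\lambda)^{-2}\sqrt{w/\varepsilon_p}. \tag{11}$$

The operator $\mathcal H$ is nonnegative and injective. Also $\sqrt w\,W\psi\ne0$ for $\psi\neq0$, because $U^*W=1$. Thus $\partial_\lambda M>0$, and for a finite circuit each eigenvalue of $M$ crosses zero at most once.

It follows that *defects occupying $|\Lambda|$ cells support at most $|\Lambda|$ modes in the whole gap*, counted with multiplicity. For one cell, this proves the single-mode assumption behind Eq. (1).

## 3. Straight waveguides

### A. Couplings and dispersion

Let the defects be linear and fill $r$ rows, with $w$ even in $x$ and of period one in $x$. Then $M$ consists of real symmetric $r\times r$ blocks $M_l=M_{-l}$, where $l$ is the distance along the guide. By Theorem 2, the guided modes are given exactly by

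$$m(k)c=0,\qquad m(k)=M_0+2\sum_{l\ge1}M_l\cos kl.$$

For line defects, Brown, Hoang, Plum and Wood [16] proved that finitely many eigenvalues appear in the gap at each $k$. In the present setting much more can be said.

**Theorem 3.** *At every frequency in the gap the following statements hold.*

*(i) There are $\zeta<1$ and a positive semidefinite matrix measure $\mu$ such that*

$$M_l=\int_{[-\zeta,\zeta]}z^{\,l-1}\,d\mu(z),\qquad l\ge1. \tag{12}$$

*(ii) If a nonzero solution satisfies $E(x+1,y)=e^{ik}E(x,y)$ and is in $H^1$ on a period strip, then $k$ is real or $e^{ik}$ is real.*

*(iii) At most $r$ independent guided modes have $0<k<\pi$, and their group velocities are strictly positive.*

*Proof.* (i) The operator $\tilde A=A+sQs$ has the inverse $G-GsQ(1+T)^{-1}QsG$. Hence $M=1+U^*s\tilde A^{-1}sU$.

The proof of Theorem 1 also applies on the strip $\Sigma=(-\frac12,\frac12)\times\mathbb R$ with Bloch boundary conditions. The corresponding operator $\tilde A_k$ is therefore invertible for every real $k$, and

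$$m(k)=1+f^*\tilde A_k^{-1}f,\qquad fc=\sum_jc_j\,s\,e_{(0,j)}.$$

The function $fc$ is even in $x$.

The form $\tilde{\mathcal E}(u)=\mathcal E(u)+\|Qsu\|^2$ on $H^1(\Sigma)$ does not couple the even and odd parts $u_e,u_o$ of $u$. An odd function has zero $\varepsilon_p$-mean in each cell, so the Lemma gives

$$\tilde{\mathcal E}(u_o)\ge(1-\lambda/\lambda_+)\|\nabla u_o\|^2. \tag{13}$$

Thus $\tilde{\mathcal E}^{1/2}$ is an equivalent $H^1$ norm on odd functions, and we equip them with this norm. For even $u_e$, let $Ru_e$ be the odd function of least norm that equals $u_e$ at $x=\frac12$.

For $|k|<\pi$, the Bloch condition says that $u_o=\gamma u_e$ at $x=\frac12$, where $\gamma=i\tan(k/2)$. Each function obeying it is uniquely of the form $u_e+\gamma Ru_e+u_0$, where $u_0$ is odd and vanishes on $\partial\Sigma$. The three terms are orthogonal for $\tilde{\mathcal E}$.

Let $A_e$ be the operator of the even form, acting from the even $H^1$ functions to their dual, and put $t=\tan^2(k/2)$. We conclude that $A_e+tR^*R$ is invertible for all $t\ge0$, and that

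$$m(k)=1+f^*(A_e+tR^*R)^{-1}f. \tag{14}$$

The operator $Z=RA_e^{-1}R^*$ is bounded and self-adjoint. Since $1+tZ$ is invertible for all $t\ge0$, we have $Z\ge0$. With $V=RA_e^{-1}f$, the resolvent identity and the spectral theorem give

$$m(k)=m(0)-tV^*(1+tZ)^{-1}V=m(0)-\int\frac{t\,d\nu(\xi)}{1+t\xi}, \tag{15}$$

where $\nu$ is a positive matrix measure on $[0,\|Z\|]$.

By Eq. (9), $m$ is analytic near $k=\pi$, and it is even about this point. It is therefore a real analytic function of $1/t$ near zero. The Stieltjes inversion formula shows that $\nu$ vanishes near $\xi=0$.

The substitution $\xi=(1+z)^2/(1-z)^2$ now maps the support of $\nu$ into an interval $[-\zeta,\zeta]$ with $\zeta<1$, and

$$-\frac t{1+t\xi}=-\frac{(1-z)^2(1-\cos k)}{2(1+z^2-2z\cos k)}.$$

For $l\ge1$, the $l$th Fourier coefficient of this function is $z^{l-1}(1-z)^3/[4(1+z)]$. This proves Eq. (12).

(ii) We may assume $e^{ik}\ne\pm1$. Write $E=u_e+u_o$ in $\Sigma$. Both parts solve the wave equation, and the Bloch conditions at $x=\frac12$ are

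$$u_o=\gamma u_e,\qquad \partial_xu_e=\gamma\,\partial_xu_o.$$

If $u_o\equiv0$, then $E$ has zero Cauchy data on this line and vanishes by unique continuation. Hence $u_o\not\equiv0$.

Let $\mathcal E_w(u)=\mathcal E(u)+\|su\|^2$, which equals $\tilde{\mathcal E}(u)$ for odd $u$. Green's formula gives

$$\mathcal E_w(u_e)=2\gamma\Pi,\qquad \mathcal E_w(u_o)=2\bar\gamma\Pi,\qquad \Pi=\int_{x=1/2}\bar u_e\,\partial_xu_o\,dy.$$

Thus $\gamma^2\mathcal E_w(u_o)=|\gamma|^2\mathcal E_w(u_e)$. Since $\mathcal E_w(u_o)>0$ by Eq. (13), $\gamma^2$ is real. The claim follows from $e^{ik}=(1+\gamma)/(1-\gamma)$.

(iii) Let $m(k)c=0$ with $c\ne0$ and $0<k<\pi$. The guided mode is $E=-\tilde A_k^{-1}fc$, and its odd part is $\gamma Ru_e$. Differentiating Eq. (14) and using the identities above, we find

$$-\tfrac12\langle c,m'(k)c\rangle=\frac{1+t}{2\sqrt t}\,\mathcal E_w(u_o)=\mathrm{Im}\int\bar E\,\partial_xE\,dy>0. \tag{16}$$

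By Eq. (15), the $r$ eigenvalues of $m(k)$ are nonincreasing on $(0,\pi)$. By Eq. (16), they decrease strictly at every zero, so each vanishes at most once. Equation (11), applied on the strip, gives $\partial_\lambda m>0$. Along a dispersion branch, therefore,

$$\frac{d\lambda}{dk}=-\frac{\langle c,m'c\rangle}{\langle c,\partial_\lambda m\,c\rangle}>0.\qquad∎$$

In particular, a guide made by removing one row is single-mode wherever it guides, for all rod parameters that open the gap. Its dispersion curve has no stationary point inside $0<k<\pi$.

### B. Accuracy of finite-range models

Let $r=1$, and take the smallest possible $\zeta$ in Eq. (12). If $\zeta=0$, a nearest-neighbor model is exact. Otherwise,

$$|M_l|\le M_1\zeta^{l-1},\qquad (M_{2j+1})^{1/2j}\to\zeta.$$

The maximum of a function bounds its Fourier coefficients. Hence any model of range $L$ for $m(k)$, however its couplings are fitted, has a maximum error of at least $\zeta^{L+o(L)}$. Truncation attains this rate.

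Positivity of $\mu$ allows a better use of the same couplings. For even $L$, the moments $M_1,\dots,M_L$ determine the Gauss quadrature rule for $\mu$. It has at most $L/2$ nodes $z_i\in[-\zeta,\zeta]$ and positive weights $g_i$, and it is exact for polynomials of degree below $L$. Since $m(k)=M_0+2\,\mathrm{Re}\int(e^{-ik}-z)^{-1}d\mu$, we put

$$m_G(k)=M_0+2\,\mathrm{Re}\sum_i\frac{g_i}{e^{-ik}-z_i}.$$

The standard error estimate uses the Chebyshev series

$$\frac1{X-Y}=\frac{1+2\sum_{j\ge1}v^jT_j(Y)}{\sqrt{X^2-1}},\qquad X=\frac{v+v^{-1}}2,\quad |v|<1.$$

Take $X=e^{-ik}/\zeta$ and $Y=z/\zeta$. Then $|X^2-1|\ge\zeta^{-2}-1$ and $|v|\le\varrho$, with $\varrho$ given below. Only the terms with $j\ge L$ contribute to the quadrature error, and both measures have mass $M_1$. Therefore

$$|m(k)-m_G(k)|\le\frac{8M_1\,\varrho^L}{(1-\varrho)\sqrt{1-\zeta^2}},\qquad \varrho=\frac{\zeta}{1+\sqrt{1-\zeta^2}}<\zeta. \tag{17}$$

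The gain is largest when the interaction has a long range. If $\zeta=e^{-1/\ell}$ with $\ell\gg1$, then $\ln\varrho\simeq-\sqrt{2/\ell}$. Each further digit of accuracy then costs of order $\sqrt\ell$ couplings, instead of order $\ell$.

## 4. Waveguide bends and branches

A small error in the equations does not by itself imply a small error in transmission, because the frequency lies in the continuous spectrum of the circuit. We now prove that the transmission converges as well.

Consider a finite core joined to $d\le4$ semi-infinite leads that point in different directions among $\pm x,\pm y$. Each lead is a single row of identical linear defects, symmetric under the reflection that reverses the row. The core is arbitrary and contains all the Kerr rods. This class includes the defect arrays, the diode and the nonlinear bend of Ref. [1].

Assume that lead $j$ has a guided mode with $0<k_j<\pi$. By Eqs. (15) and (16), $\pm k_j$ are the only real zeros of its function $m_j$, and they are simple. Define

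$$u_j^\pm(l)=|m_j'(k_j)|^{-1/2}e^{\pm ik_jl}$$

on the sites $l=1,2,\dots$ of that lead, and $u_j^\pm=0$ elsewhere. By Eq. (16), all these waves carry equal power, and $u_j^+$ is outgoing. A *steady state* with inputs $a_j$ is a solution of Eq. (7) of the form

$$\psi=\sum_{j=1}^d(a_ju_j^-+b_ju_j^+)+\tilde\psi, \tag{18}$$

where $\tilde\psi$ decays exponentially. Steady states of the $(N,L)$ model are defined in the same way, using that model's own wavenumbers and normalizations.

We call a steady state *regular* if the equation linearized about it has no nonzero solution of the form (18) with $a=0$. This excludes, for example, the turning points of a bistability curve.

**Theorem 4.** *Let $q<q_1<1$ and $0<\kappa<\kappa_0$.*

*(i) Every exact steady state conserves power: $\sum|b_j|^2=\sum|a_j|^2$.*

*(ii) For each regular steady state and all large $N,L$, the $(N,L)$ model has a steady state with the same inputs and*

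$$|b^{N,L}-b|\le C\left(q_1^N+e^{-\kappa L}\right). \tag{19}$$

*Here $C$ depends on the circuit and the state, but not on $N$ or $L$.*

*(iii) If the circuit is linear and has no bound state at the given frequency, each input produces a unique steady state, $b=Sa$. The matrix $S$ is unitary. For large $N,L$, the model has an exactly unitary scattering matrix, which converges to $S$ at the rate (19).*

*Proof.* We mark quantities of the $(N,L)$ model by a hat and put $\delta=q_1^N+e^{-\kappa L}$. Write $F=M+\mathcal N$ and $\hat F=\hat M+\hat{\mathcal N}$. The real symmetric matrix $\hat M$ is obtained from Eq. (6) with $h(p)=p$ and the same $\tau$.

*Locality.* For a unit amplitude at site $m$, the linear iterates (6) are uniformly bounded in the weight $e^{\eta|n-m|}$. Suppose that a second circuit coincides with the first within a distance $\ell$ of $m$. The iterates then satisfy the recursion of the second circuit up to a residual $O(e^{-\eta\ell})$. By contraction, the $m$th columns of the two matrices differ by $O(e^{-\eta\ell})$.

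We compare each lead with the corresponding infinite guide, and use Eq. (9) for sites on different leads. This gives

$$M=1_{\rm core}\oplus\bigoplus_j\mathsf T(m_j)+D,\qquad |D_{nm}|\le Ce^{-c(|n|+|m|)}, \tag{20}$$

for some $0<c\le\eta$, where $\mathsf T(m_j)$ is the half-infinite Toeplitz matrix of lead $j$. The same holds for $\hat M$, uniformly in $N$ and $L$.

By Eq. (8), $|\hat M_l-M_l|\le C\delta e^{-\eta|l|}$ in each infinite guide. For small $\delta$, the function $\hat m_j$ thus has exactly two real zeros $\pm\hat k_j$. Their positions and slopes differ from the exact ones by $O(\delta)$. By Eq. (20), both $Mu_j^\pm$ and $\hat M\hat u_j^\pm$ are $O(e^{-c|n|})$.

*The nonlinear term.* Put $g=h(p)-p$, which is supported in the core. Solving the $Q$ component of Eq. (5) gives

$$p(\psi)=W\psi-(1+T)^{-1}Qg,\qquad \mathcal N(\psi)=W^*g. \tag{21}$$

Likewise, the difference between the nonlinear and linear iterates (6) obeys the contracting linear recursion with a source in the core. Hence $\mathcal N$ and $\hat{\mathcal N}$ are uniformly Lipschitz from the weight $e^{-\eta|n|}$ to the weight $e^{\eta|n|}$.

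Let $\mathcal Y$ be the sequence space with weight $e^{\eta'|n|}$, where $0<\eta'<c$ is small enough that the given $\tilde\psi$ belongs to it. Let $\mathcal X=\mathbb C^d\times\mathcal Y$. For fixed $a$, substituting Eq. (18) in the two equations defines maps $\Phi,\hat\Phi:\mathcal X\to\mathcal Y$ of $x=(b,\tilde\psi)$. Bounded sets of $\mathcal X$ give precompact sets of sequences in the weight $e^{-\eta|n|}$. The nonlinear parts of both maps are therefore compact.

The map $\Phi$ is Fréchet differentiable over the reals. Indeed, $h$ is Gâteaux differentiable in $L^2$ by dominated convergence. The linearized fixed point therefore solves the perturbed fixed-point equation up to a residual of smaller order than the perturbation. By contraction $p(\psi)$ is Gâteaux differentiable, and by Eq. (21) so is $\mathcal N$. For a Lipschitz map, the difference quotients converge uniformly on precompact sets of directions, which proves the claim.

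*Power balance.* Sum $\mathrm{Im}\,\bar\psi_nF_n(\psi)=0$ over the core and the first $l_0$ sites of each lead, and let $l_0\to\infty$. The nonlinear contribution tends to $\mathrm{Im}\langle W\psi,g\rangle$. This vanishes by Eq. (21), since $g$ is pointwise a real multiple of $p$. In the linear contribution only pairs of sites across the cuts survive, and we obtain

$$0=\sum_j\frac{|b_j|^2-|a_j|^2}{|m_j'(k_j)|}\sum_{l\ge1}l\,M^{(j)}_l\sin k_jl=\frac12\sum_j\left(|b_j|^2-|a_j|^2\right).$$

Here $M_l^{(j)}$ are the couplings of lead $j$. This proves (i). The same calculation applies to $\hat M$.

*The index.* We use the Gohberg–Krein theorem: a Toeplitz operator with a continuous nonvanishing symbol is Fredholm, and its index is minus the winding number of the symbol [17].

In the weighted space, the symbol of $\mathsf T(m_j)$ is $\sum_lM^{(j)}_lz^l$ on the circle $|z|=e^{\eta'}$. It equals $z+z^{-1}-2\cos k_j$ times an analytic factor that is real and nonzero on the unit circle. For small $\eta'$ its winding number is therefore one.

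Since $D$ is compact on $\mathcal Y$, the operator $M$ has index $-d$ there. The $d$ unknowns $b_j$ raise the index to zero, and the derivative of the nonlinear part is compact. Thus $\Phi'(x_*)$ has index zero. At a regular state $x_*$ it is injective, and hence invertible.

*Convergence.* By Eq. (8), $\hat M-M=O(\delta)$ on $\mathcal Y$. For bounded $x$, the remaining terms of $\hat\Phi-\Phi$ come from $\hat M\hat u_j^\pm-Mu_j^\pm$ and $\hat{\mathcal N}(\hat\psi)-\mathcal N(\psi)$. At site $n$, each is bounded both by $C\delta(1+|n|)$ and by $Ce^{-c|n|}$. Given $0<\vartheta<1$, choose $\eta'<\vartheta c$. The weighted geometric mean of the two bounds then yields

$$\|\hat\Phi(x)-\Phi(x)\|_{\mathcal Y}\le C\delta^{1-\vartheta}.$$

The linear parts differ by at most the same amount in operator norm.

For a suitable $C'$ and small $\delta$, the map $x\mapsto x-\Phi'(x_*)^{-1}\hat\Phi(x)$ therefore sends the ball $\|x-x_*\|\le C'\delta^{1-\vartheta}$ into itself. It is the sum of a strict contraction and a continuous compact map. By Darbo's theorem [18], such a self-map of a closed ball has a fixed point, and this is the required steady state.

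To remove the loss in the exponent, run the argument with a slightly smaller $q_1$, a slightly larger $\kappa$, and a small enough $\vartheta$. This proves (ii).

In a linear circuit, $a=0$ implies $b=0$ by (i), so a solution without input is a bound state. If there is none, the linear part of $\Phi$ is invertible, and so is that of $\hat\Phi$ for small $\delta$. Power balance makes both scattering matrices unitary, and (ii) gives the rate. ∎

If several regular states coexist at one input, Theorem 4 applies to each of them. All regular branches of a bistable or diode characteristic of Eq. (2) are thus recovered with exponential accuracy.

## 5. Conclusions

We have shown that a circuit of removed or weakened rods obeys an exact discrete equation with one amplitude per defect, throughout the lowest band gap. The approximate equations of Ref. [1] are thereby extended to a convergent sequence of models, whose error is bounded uniformly over all circuits. For straight waveguides, the exact equations give a bound on the number of modes, monotone dispersion, and an approximation that converges faster than truncation. For bends and branches, they give exponentially convergent linear and nonlinear transmission coefficients.

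The results concern stationary fields polarized along the rods, defects that lower the linear permittivity, and Kerr shifts below one third of that lowering. They do not address the dynamical stability of the steady states. Defects that add dielectric can bind dipole modes and may need more than one amplitude per site. Extending Theorem 1 to them, and to higher gaps, is a natural next step.
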